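\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pf}{\noindent\emph{Proof}: }
\newcommand{\rem}{\medskip\noindent\emph{Remark:} }

\title{\bf Torus-Invariant Special Lagrangians in the Deformed Conifold:
An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We give an elementary proof of the theorem of
Ionel and Min-Oo on $T^2$-invariant special Lagrangian $3$-folds in
$T^*S^3$ with its Ricci-flat metric. The classification is obtained by a
single substitution into the defining forms. The foliation, the topology
$T^2\times\R$ of the generic leaf and the asymptotic cones are all read
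off from one monotone equation for the radius. No moment map theory,
symplectic or algebraic quotient, or gradient flow is needed.

\section{Introduction}

Among the first special Lagrangian submanifolds found by Harvey and Lawson
\cite{hl} was a family in $\C^n$ invariant under a torus $T^{n-1}$.
Goldstein \cite{go} and Gross \cite{gr} extended their construction to
Calabi-Yau manifolds with a Hamiltonian torus action, and Ruan
\cite[\S5]{ru} discussed the resulting fibrations across a conifold
transition. Ionel and Min-Oo \cite[Theorem 6.1]{im} wrote down all the
$T^2$-invariant special Lagrangians in the deformed conifold $T^*S^3$,
with the Ricci-flat metric of Candelas and de la Ossa \cite{co} and Stenzel
\cite{st}. These foliate $T^*S^3$, the generic leaf is $T^2\times\R$, and
the ends approach special Lagrangian cones on tori. Hashimoto and Sakai
\cite{hs} later treated the groups $SO(p)\times SO(n+1-p)$ acting on
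$T^*S^n$.

In this paper we prove the whole of the result of Ionel and Min-Oo by
one-variable calculus. Their own argument uses a proposition on moment maps
and isotropic orbits, followed by a $4\times4$ determinant. They find the
asymptotics by examining four cases in angular coordinates, and they state
the topology of the leaves without proof. The general arguments do reach the
topology, at some cost. Goldstein \cite[Theorem 2]{go} splits the tangent
bundle along a level of the moment map and follows a gradient flow, which
describes the connected components of the smooth fibres. Gross
\cite[Theorem 1.2 and Proposition 3.3]{gr} passes to the symplectic
quotient and identifies it with the categorical quotient by the complexified
torus. He obtains surjectivity of the fibration provided that the moment map
is surjective.

Our classification rests on the same fact as theirs, that contracting the
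Calabi-Yau forms with the generators of the torus gives exact $1$-forms.
Here this fact appears on sweeping out a curve by the torus, and both
directions of the theorem follow at once. The larger saving is in the global
statements. An orbit with prescribed invariants is determined by its radius,
and the radius is the root of a strictly decreasing function, see
(\ref{radius}). This gives surjectivity, connectedness, smoothness and a
parametrization of the leaves together, and the asymptotics follow in a few
lines.

Several ingredients are borrowed. The Hopf coordinates below are classical,
and were used for the resolved conifold in \cite{im2}. The logarithmic
expression for the holomorphic volume form, and the picture of the leaves as
preimages of straight lines in an orbit space $\R^2\times\C$, are in
\cite[\S\S2--3]{gr}; see \cite{ms} for a $G_2$ analogue. The radial function
that we call $k$ is the function $\gamma$ of \cite{co}. What we add is the
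use of equation (\ref{radius}) in place of the general theory.

The paper is arranged as follows. Section 2 recalls the Calabi-Yau structure
and writes it in coordinates adapted to the torus. Section 3 contains the
classification, the foliation and the asymptotics, in that order. Section 4
has some closing comments.

\section{The Calabi-Yau Structure of $T^*S^3$}

\subsection{The metric}

We identify $T^*S^3$ with the quadric
$$Q=\{z\in\C^4 \mid z_0^2+z_1^2+z_2^2+z_3^2=1\}$$
and put $r=|z|^2\geq1$. (This quantity is called $r^2$ in \cite{im}.) The
K\"ahler form $\omega=i\partial\bar\partial u(r)$ and the holomorphic volume
form $\Omega$ of \cite{co,st} are given by
\begin{gather}
\omega=d\alpha,\qquad
\alpha=\Im\partial u=u'(r)\sum_{l=0}^3\Im(\bar z_l\,dz_l),\label{om}\\
\tfrac12\,d(z_0^2+z_1^2+z_2^2+z_3^2)\wedge\Omega
=dz_0\wedge dz_1\wedge dz_2\wedge dz_3.\label{Om}
\end{gather}
A prime always denotes $d/dr$. The potential is determined, up to an
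additive constant, by
\begin{equation}\label{ode}
\Big(\frac{du}{d\tau}\Big)^3=3\kappa\int_0^\tau\sinh^2\sigma\,d\sigma,
\qquad r=\cosh\tau,
\end{equation}
where $\kappa>0$ fixes the scale. The conifold $Q_0=\{\sum z_l^2=0\}$, away
from its vertex, carries the structure given by (\ref{om}) and (\ref{Om})
with $u=\frac32r^{2/3}$.

\begin{defn}
A real $3$-dimensional submanifold $L$ is special Lagrangian if
$\omega|_L=0$ and $\Im\Omega|_L=0$.
\end{defn}

We need only one property of the potential. Let
$k(r)=ru'(r)=\coth\tau\cdot du/d\tau$. The substitution
$\tanh\sigma=t\tanh\tau$ in (\ref{ode}), with $\tanh^2\tau=1-r^{-2}$, gives
\begin{equation}\label{k}
k(r)^3=3\kappa\int_0^1\frac{t^2\,dt}{(1-t^2+t^2/r^2)^2}.
\end{equation}
We use this formula to define $k$ for all $r>0$. It shows that \emph{$k$ is
smooth, positive and increasing, and tends to infinity with $r$}, the last
by monotone convergence.

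\subsection{Coordinates adapted to the torus}

The maximal torus $T^2\subset SO(4)$ rotates $(z_0,z_1)$ by an angle
$\theta_1$ and $(z_2,z_3)$ by an angle $\theta_2$. In the coordinates
$$a_1=z_0+iz_1,\quad b_1=z_0-iz_1,\quad a_2=z_2+iz_3,\quad b_2=z_2-iz_3$$
it acts by $(a_j,b_j)\mapsto(e^{i\theta_j}a_j,e^{-i\theta_j}b_j)$. The
action on $Q$ is free outside the real surface
$$S=Q\cap\big(\{a_1=b_1=0\}\cup\{a_2=b_2=0\}\big).$$
For $j=1,2$ we have the invariant functions
$$w_j=a_jb_j,\qquad m_j=\tfrac12(|a_j|^2-|b_j|^2),\qquad
n_j=\tfrac12(|a_j|^2+|b_j|^2)=\sqrt{m_j^2+|w_j|^2}.$$
The quadric is $w_1+w_2=1$, and $r=n_1+n_2$. Since $|a_j|^2=n_j+m_j$,
$|b_j|^2=n_j-m_j$ and $a_jb_j=w_j$, we have the familiar property of the
Hopf map:
\begin{equation}\label{hopf}
\mbox{each value of $(m_1,m_2,w_1,w_2)\in\R^2\times\C^2$ is taken on
exactly one orbit in $\C^4$.}
\end{equation}

Near a point of $Q\setminus S$, let $\eta_j$ be either $da_j/a_j$ or
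$-db_j/b_j$, whichever is defined. Then
\begin{equation}\label{forms}
\alpha=\tfrac12u'(r)\sum_{j=1}^2\Im(\bar a_j\,da_j+\bar b_j\,db_j),
\qquad
\Omega=-\tfrac12\,\eta_1\wedge\eta_2\wedge dw_1.
\end{equation}
The first formula is immediate. For the second,
$da_j\wedge db_j=\eta_j\wedge dw_j$, so the right side of (\ref{Om}) is
$-\frac14\eta_1\wedge dw_1\wedge\eta_2\wedge dw_2$. This equals
$\frac12d(w_1+w_2)\wedge(-\frac12\eta_1\wedge\eta_2\wedge dw_1)$.

\section{$T^2$-invariant Special Lagrangian Submanifolds in $T^*S^3$}

\subsection{The equations}

Let $F=(f_1,f_2,f_3):Q\to\R^3$, where $f_j=\frac12u'(r)m_j$ for $j=1,2$ and
$f_3=\Im w_1$. In the original coordinates, the level set $L_c=F^{-1}(c)$ is
given by
\begin{align}
&u'(|z|^2)\,\Im(z_0\bar z_1)=c_1,\notag\\
&u'(|z|^2)\,\Im(z_2\bar z_3)=c_2,\label{eqs}\\
&\Im(z_0^2+z_1^2)=c_3.\notag
\end{align}

\begin{theorem}\label{main}
A connected $T^2$-invariant $3$-dimensional submanifold $L\subset Q$ is
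special Lagrangian if and only if it satisfies the equations
$(\ref{eqs})$ for some real constants $c_1,c_2,c_3$.
\end{theorem}

\pf Through a point of $L\setminus S$, take a curve $(a_j(s),b_j(s))$ in $L$
transverse to the orbit. Then
$$a_j=e^{i\theta_j}a_j(s),\qquad b_j=e^{-i\theta_j}b_j(s)$$
gives local coordinates $(\theta_1,\theta_2,s)$ on $L$, in which invariant
functions depend only on $s$, and $\eta_j=i\,d\theta_j$ modulo $ds$.
Substituting in (\ref{forms}) gives
$\alpha|_L=2f_1d\theta_1+2f_2d\theta_2+g(s)\,ds$ for some function $g$, and
so
$$\omega|_L=2\,ds\wedge(\dot f_1\,d\theta_1+\dot f_2\,d\theta_2),\qquad
\Im\Omega|_L=\tfrac12\dot f_3\,d\theta_1\wedge d\theta_2\wedge ds.$$
Both forms vanish exactly when $d(F|_L)=0$. As $S$ is a surface,
$L\setminus S$ is dense in $L$, and the theorem follows by continuity and
connectedness. \hfill$\Box$

\subsection{The foliation}

We now solve the equations (\ref{eqs}).

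\begin{lemma}\label{orbit}
For every $(c_1,c_2,w)\in\R^2\times\C$ there is exactly one orbit in $Q$ on
which $f_1=c_1$, $f_2=c_2$ and $w_1=w$.
\end{lemma}

\pf Such an orbit has
\begin{equation}\label{inv}
m_j=\frac{2c_j\,r}{k(r)},\qquad w_1=w,\qquad w_2=1-w,
\end{equation}
so by (\ref{hopf}) it is determined by $r$. Conversely, given $r>0$, the
orbit with the invariants (\ref{inv}) lies in $Q$. It has $|z|^2=r$, and
hence $f_j=c_j$, if $n_1+n_2=r$. After division by $r$, this necessary and
sufficient condition reads
\begin{equation}\label{radius}
\sqrt{\frac{4c_1^2}{k(r)^2}+\frac{|w|^2}{r^2}}
+\sqrt{\frac{4c_2^2}{k(r)^2}+\frac{|1-w|^2}{r^2}}=1.
\end{equation}
The left side is strictly decreasing in $r$, is at least $|w|+|1-w|\geq1$ at
$r=1$, and tends to $0$ as $r\to\infty$. So there is exactly one root.
\hfill$\Box$

\medskip
Thus every $L_c$ is nonempty, and consists of one orbit $O_s$ for each point
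$w=s+ic_3$ of a line.

\begin{theorem}\label{fol}
The map $F$ is a submersion on $Q\setminus S$, so the sets $L_c\setminus S$
form a foliation of $Q\setminus S$ by $T^2$-invariant special Lagrangian
$3$-folds. If $c_3\neq0$ or $c_1c_2\neq0$, then $L_c$ is disjoint from $S$
and is diffeomorphic to $T^2\times\R$.
\end{theorem}

\pf Since $|a_j|^2=n_j+m_j$, the orbit of Lemma \ref{orbit} has
$a_1a_2\neq0$ exactly when $(c_1,c_2,w)$ lies in the open set
$$V=\{c_1>0\mbox{ or }w\neq0\}\cap\{c_2>0\mbox{ or }w\neq1\}.$$
On $V$ both radicands in (\ref{radius}) are positive, and the left side has
negative $r$-derivative, because $k'\geq0$ and one of $w$, $1-w$ is nonzero.
By the implicit function theorem the root $r$ is smooth on $V$, and so are
$m_j$ and $n_j$. Hence
\begin{equation}\label{param}
a_j=e^{i\theta_j}\sqrt{n_j+m_j},\qquad b_j=w_j/a_j
\end{equation}
is a smooth inverse to the map
$$(\arg a_1,\arg a_2,f_1,f_2,w_1):\ Q\cap\{a_1a_2\neq0\}\to T^2\times V.$$
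This map is therefore a chart in which $f_1,f_2,f_3$ are three of the six
coordinates.

Interchanging $a_j$ and $b_j$ changes the sign of $f_j$ and preserves $Q$,
$S$ and the other components of $F$. Such interchanges move any point of
$Q\setminus S$ into the chart, so $F$ is a submersion there, and Theorem
\ref{main} applies to the leaves. For the last assertion they allow us to
assume $c_1,c_2\geq0$. The whole line $\{(c_1,c_2,s+ic_3)\mid s\in\R\}$ then
lies in $V$, and the chart identifies $L_c$ with $T^2\times\R$.
\hfill$\Box$

\rem The remaining level sets are singular, so the foliation of $Q$ in
\cite{im} must be understood as singular along $S$. They are easily listed.
If $c_1=c_3=0$, then $b_1=\pm\bar a_1$, that is, $(z_0,z_1)$ lies in $\R^2$
or in $i\R^2$. Suppose first that $c_2>0$. For each sign, the first root in
(\ref{radius}) is $|a_1|^2/r$, and $r$ is a smooth function of $a_1\in\C$.
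So $L_c$ is the union of two smooth copies of $\R^2\times S^1$, with
coordinates $(a_1,\arg a_2)$, which meet in the circle $a_1=0$. The other
cases with $c\neq0$ follow by symmetry. Finally, $L_0$ is the union of the
zero section $S^3=Q\cap\R^4$ and the two solid tori
$Q\cap(\R^2\times i\R^2)$ and $Q\cap(i\R^2\times\R^2)$, each of which meets
$S^3$ in a great circle. All these pieces are special Lagrangian by Theorem
\ref{main}.

\subsection{Asymptotic behaviour}

Consider the two tori in $Q_0$ given by
$$\Sigma_+=\Big\{\tfrac1{\sqrt2}
(\cos\theta_1,\sin\theta_1,i\cos\theta_2,i\sin\theta_2)\Big\},
\qquad \Sigma_-=i\,\Sigma_+.$$
By (\ref{hopf}), $\Sigma_\pm$ is the orbit with $m_1=m_2=0$ and
$w_1=-w_2=\pm\frac12$.

\begin{theorem}\label{asym}
The cones on $\Sigma_+$ and $\Sigma_-$ are special Lagrangian in $Q_0$, and
every $L_c$ is asymptotic to them. More precisely, as $s\to\pm\infty$ the
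orbit $O_s\subset L_c$ goes to infinity, and its image under $z\mapsto z/|z|$
converges to $\Sigma_\pm$ in the Hausdorff distance.
\end{theorem}

\pf The formulas (\ref{forms}) and the proof of Theorem \ref{main} hold
unchanged on $Q_0\setminus\{0\}$. On the two cones $m_1=m_2=\Im w_1=0$, so
they are special Lagrangian.

On $O_s$ we have $r\geq|w_1|\geq|s|\to\infty$. At the point $z/|z|$ the
functions $m_j$, $\Im w_1$ and $w_1+w_2$ take the values $2c_j/k(r)$,
$c_3/r$ and $1/r$, which all tend to $0$. So any limit of such points has
$m_1=m_2=0$ and $w_1=-w_2\in\R$, with $\pm w_1\geq0$. It is a unit vector, so
$|w_1|+|w_2|=1$, and it lies on $\Sigma_\pm$. The convergence follows, since
the unit sphere is compact and both sets are orbits of an isometric action.
\hfill$\Box$

\section{Concluding remarks}

Ricci-flatness played no part beyond formula (\ref{k}). Theorem \ref{main}
holds for every K\"ahler potential which is a function of $|z|^2$. Theorem
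\ref{fol} and the convergence in Theorem \ref{asym} hold whenever $ru'(r)$
is positive, nondecreasing and unbounded.

The choice of phase is also inessential to the classification. The
substitution in the proof of Theorem \ref{main} gives
$\Omega|_L=\frac12\,d\theta_1\wedge d\theta_2\wedge dw_1$. The invariant
special Lagrangians of phase $e^{i\vartheta}$ are therefore obtained by
replacing the last equation of (\ref{eqs}) with
$\Im\big(e^{-i\vartheta}(z_0^2+z_1^2)\big)=c_3$, which amounts to rotating
the lines in the $w$-plane.

\end{document}
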